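# The graded Brauer invariants of $E_6$ and $E_7$ from one centralizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draper, Elduque and Kochetov computed the graded Brauer invariants of all simple modules for all fine gradings on $E_6$ and $E_7$, using several explicit models of these Lie algebras. We give a short proof that uses no model. Twelve of the fourteen gradings with nontrivial invariants come from one construction inside the centralizer of one element. The other two need only a commutator in $\mathrm{SL}_8$. We also show, without any classification of gradings, that the graded Schur index is at most $3$ for $E_6$ and at most $2$ for $E_7$.

## 1. The theorem

Let $L$ be a simple Lie algebra of type $E_6$ or $E_7$ over an algebraically closed field $\mathbb F$ of characteristic $0$. Put $p=3$ for $E_6$ and $p=2$ for $E_7$. Let $G=\operatorname{Int}(L)$, and let $\tilde G$ be its simply connected cover. The centre $Z$ of $\tilde G$ has order $p$. All modules are finite-dimensional.

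We number the simple roots as in [DEK], and write $\alpha_0$ for the lowest root.

- For $E_6$, the roots $\alpha_1,\dots,\alpha_5$ form a chain, $\alpha_6$ is joined to $\alpha_3$, and $\alpha_0$ to $\alpha_6$.
- For $E_7$, the roots $\alpha_1,\dots,\alpha_6,\alpha_0$ form a chain, and $\alpha_7$ is joined to $\alpha_4$.

Let $\pi_i$ be the fundamental weights. A dominant weight $\lambda=\sum m_i\pi_i$ is congruent to $c(\lambda)\pi_1$ modulo the root lattice, where
$$c(\lambda)=m_1-m_2+m_4-m_5\in\mathbb Z_3\quad(E_6),\qquad c(\lambda)=m_1+m_3+m_7\in\mathbb Z_2\quad(E_7).$$

A grading by an abelian group is the eigenspace decomposition of a *quasitorus* (closed diagonalizable subgroup) $Q\subset\operatorname{Aut}(L)$. It is *inner* if $Q\subset G$, and *outer* otherwise. Equivalence classes of fine gradings correspond to conjugacy classes of maximal quasitori. The universal group $U$ of a fine grading is the character group $\hat Q$.

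Let $Q_\lambda\subset Q$ be the stabilizer of the isomorphism class of the simple module $V(\lambda)$. For $x\in Q_\lambda$, choose $u_x\in\mathrm{GL}(V(\lambda))$ with $u_x(av)=x(a)u_x(v)$ for all $a\in L$ and $v\in V(\lambda)$. The **graded Brauer invariant** of $\lambda$ is given by the alternating bicharacter
$$\beta_\lambda(x,y)=[u_x,u_y]=u_xu_yu_x^{-1}u_y^{-1}\in\mathbb F^\times .$$
Its **support** is the group $(\operatorname{rad}\beta_\lambda)^\perp$ of characters of $Q_\lambda$ that are trivial on its radical. The **graded Schur index** is the square root of the order of the support. These notions are from [EK15a].

**Theorem 1** ([DEK, Theorems 4.1, 4.4 and 5.6]). *Consider a fine grading on $L$, with quasitorus $Q$ and universal group $U$.*

**(a)** *For the nine outer gradings on $E_6$, all $\beta_\lambda$ are trivial.*

**(b)** *All $\beta_\lambda$ are trivial for the inner gradings on $E_6$ with $U=\mathbb Z^6$ or $\mathbb Z^2\times\mathbb Z_2^3$, and for the gradings on $E_7$ with $U=\mathbb Z^7$, $\mathbb Z\times\mathbb Z_3^3$ or $\mathbb Z^3\times\mathbb Z_2^3$.*

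**(c)** *For the remaining fourteen gradings, $\beta_\lambda$ is trivial if $c(\lambda)=0$. Otherwise its support is the following subgroup $T\cong\mathbb Z_p^2$ of $U$.*

| Row | $U$ for $E_6$ | $U$ for $E_7$ | $T$ |
|---|---|---|---|
| I | $\mathbb Z^2\times\mathbb Z_3^2$, $\mathbb Z_2^3\times\mathbb Z_3^2$ | $\mathbb Z_2^2\times\mathbb Z_3^3$ | the $p$-torsion subgroup |
| II | $\mathbb Z_3^4$ | $\mathbb Z^4\times\mathbb Z_2^2$, $\mathbb Z^2\times\mathbb Z_2^4$, $\mathbb Z\times\mathbb Z_2^5$, $\mathbb Z\times\mathbb Z_2^6$, $\mathbb Z_2^7$, $\mathbb Z_2^5\times\mathbb Z_4$, $\mathbb Z_2^8$ | the factor $\hat P=Q_0^\perp$ |
| III | | $\mathbb Z_2\times\mathbb Z_4^3$ | $\mathbb Z_2\times\langle h\rangle$ |
| IV | | $\mathbb Z\times\mathbb Z_2\times\mathbb Z_4^2$, $\mathbb Z_2^3\times\mathbb Z_4^2$ | the elements of order at most $2$ in $\mathbb Z_4^2$ |

*Rows II and III refer to decompositions of the following kinds. Such decompositions exist, and the formula for $T$ holds for every one of them.*

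- *Row II: $Q=P\times Q_0$, where $P\cong\mathbb Z_p^2$, the fixed algebra $L^P$ has smaller rank than $L$, and $Q_0$ lies in a connected group centralizing $P$.*
- *Row III: $Q=\langle\upsilon\rangle\times R'$, where $\upsilon$ is an involution with $L^\upsilon=\operatorname{Lie}(H)\oplus\mathbb F$ for a connected subgroup $H$ of type $E_6$. The group $R'$ induces the outer $\mathbb Z_4^3$-grading on $\operatorname{Lie}(H)$, and $R'\cap H$ is the kernel of a character $h$ of $R'$ of order $2$.*

The decompositions named in [DEK] are of these kinds by construction. In row II their $P$ is $\langle\Theta,\vartheta\rangle$ or $\langle F_1,F_2\rangle$, with $L^P\cong\mathfrak{sl}_3$ and $Q_0\subset\mathrm{PGL}_3$, or it is $\langle\sigma,\tau\rangle$, with $L^P\cong\mathfrak{sp}_8$ and $Q_0\subset\mathrm{PSp}_8$. In row III their $R'$ lies in the automorphism group of the Brown algebra, which contains $H$ with index $2$.

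### Previous work and what is new

Elduque and Kochetov developed the general theory and treated all other simple Lie algebras [EK15a, EK15b]. Theorem 1 is due to Draper, Elduque and Kochetov, who note that its trivial cases also follow from Yu's classification [Yu]. I know of no other proof of the whole theorem.

The proof in [DEK] goes family by family. It uses the Albert algebra, three instances of the Tits construction, the Brown algebra, and either the Okubo algebra or torality computations from [DV]. It also develops a new symplectic version of the model $\mathfrak{sl}_8\oplus\bigwedge^4\mathbb F^8$.

The present proof needs none of these.

- Proposition 4 treats all twelve gradings in rows I–III, for both Lie algebras, by one argument. It constructs the grading and finds $T$ at the same time.
- One observation, Lemma 2(ii), disposes of all outer gradings.
- Theorem 6 bounds the Schur index without classifying gradings. In [DEK] this bound is read off from the completed list. Theorem 6 is not needed for Theorem 1.

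For row IV we use the same matrices as [DEK], but read their action from the Dynkin diagram. Proposition 4 is a group-theoretic counterpart of known ways of inducing gradings through the magic square [EK13, §6.2] and structurable algebras [AEK]. The use of rotations of the extended Dynkin diagram to study almost commuting elements is familiar from [BFM].

### Results used

Besides the standard structure theory of reductive groups, we use Steinberg's connectedness theorem and the following lists of fine gradings. The lists say nothing about modules or about lifting to $\tilde G$.

**(F0)** The centralizer of a semisimple element of $\tilde G$ is connected (Steinberg; see [Ca, Theorem 3.5.6]).

**(F1)** The inner fine gradings on $L$ are, up to equivalence, those in Theorem 1(b) and (c), one for each listed group ([DV], [Yu], [El], [EK13, Fig. 6.2]). The outer fine gradings on $E_6$ have groups $\mathbb Z_2\times\mathbb Z_3^3$, $\mathbb Z_4^3$ and $\mathbb Z_2\times U'$, where $U'$ is one of
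$$\mathbb Z^4,\quad \mathbb Z^2\times\mathbb Z_2^2,\quad \mathbb Z\times\mathbb Z_2^3,\quad \mathbb Z\times\mathbb Z_2^4,\quad \mathbb Z_2^5,\quad \mathbb Z_2^3\times\mathbb Z_4,\quad \mathbb Z_2^6 .$$
Each of the last seven quasitori contains an outer involution $\theta$ with centralizer $\langle\theta\rangle\times\mathrm{PSp}_8$ ([DV, §5], [DE, Example 4.4]).

**(F2)** The group $\operatorname{Aut}(\mathfrak{so}_8)$ has maximal quasitori with character groups $\mathbb Z^2\times\mathbb Z_3$, $\mathbb Z_2^3\times\mathbb Z_3$ and $\mathbb Z_3^3$, in which the inner automorphisms have index $3$. The last contains an outer automorphism $\theta$ of order $3$ with centralizer $\langle\theta\rangle\times\mathrm{PGL}_3$ [DE, Remark 4.5].

**(F3)** The tensor product of the Pauli grading on $M_4(\mathbb F)$ with the Cartan or Pauli grading on $M_2(\mathbb F)$ gives a fine grading on $\mathfrak{sl}_8$. Its universal group is $\mathbb Z_4^2\times\mathbb Z$ or $\mathbb Z_4^2\times\mathbb Z_2^2$, respectively [DE, Theorem 3.1].

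## 2. The commutator pairing and the outer gradings

Identify $Z$ with the group $\mu_p$ of $p$-th roots of unity through its action on $V(\pi_1)$. For commuting $x,y\in G$ with lifts $\tilde x,\tilde y\in\tilde G$, put
$$\beta(x,y)=[\tilde x,\tilde y]\in\mu_p .$$
For inner $x$ we may take $u_x$ to be the action of $\tilde x$. Hence, as in [EK15b, Appendix A],
$$\beta_\lambda=\beta^{\,c(\lambda)}\quad\text{on } Q\cap G. \tag{1}$$

For a quasitorus $Q\subset G$, write $\operatorname{rad}Q$ for the radical of $\beta$ on $Q$. The quotient $Q/\operatorname{rad}Q$ is a symplectic vector space over $\mathbb Z_p$, so its order is $1$ or at least $p^2$. By (1), parts (b) and (c) amount to computing $T=(\operatorname{rad}Q)^\perp$.

**Lemma 2.** *Let $Q\subset G$ be a quasitorus.*

(i) *For semisimple $x\in G$, the homomorphism $\beta(x,\cdot)\colon C_G(x)\to\mu_p$ has kernel $C_G(x)^\circ$.*

(ii) *If an outer automorphism of $L$ centralizes $Q$, then $\beta$ is trivial on $Q$.*

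(iii) *Suppose $Q$ normalizes a connected simple subgroup $H\subset G$, of type $D_4$ if $p=3$ and of type $E_6$ if $p=2$. Then $Q\cap H\subset\operatorname{rad}Q$.*

*Proof.* (i) The kernel is closed and has finite index. It is the image of $C_{\tilde G}(\tilde x)$, so it is connected by (F0).

(ii) Here $L$ has type $E_6$. Let $x,y\in Q$. The induced automorphism of $\tilde G$ multiplies $\tilde x$ and $\tilde y$ by central elements, so it fixes $[\tilde x,\tilde y]$. But it inverts $Z$, which has order $3$.

(iii) Let $\tilde H$ be the identity component of the preimage of $H$ in $\tilde G$. Its centre has order dividing $4$ or $3$, respectively. This is prime to $p$, so $\tilde H\cap Z=1$. Let $x\in Q$ and $g\in Q\cap H$, and lift $g$ to $\tilde g\in\tilde H$. Then $[\tilde x,\tilde g]\in\tilde H\cap Z=1$. ∎

**Proof of Theorem 1(a).** Let $Q$ be any outer quasitorus. If the diagram automorphism $d$ moves $\lambda$, then $Q_\lambda=Q\cap G$, and $\beta_\lambda=1$ by (1) and Lemma 2(ii).

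If $d$ fixes $\lambda$, then $c(\lambda)=0$, so $G$ acts on $V(\lambda)$. This action extends to $\operatorname{Aut}(L)=G\rtimes\langle d\rangle$: let $d$ act by the intertwiner that fixes a highest weight vector. Thus the $u_x$ can be chosen to commute. ∎

## 3. One centralizer gives twelve gradings

Let $\mathbb T\subset G$ be the maximal torus defining our roots. The extended Dynkin diagram has exactly $p$ nodes with mark $1$, which we call *tips*. They are $\alpha_0,\alpha_1,\alpha_5$ for $E_6$ and $\alpha_0,\alpha_1$ for $E_7$. Deleting the tips leaves a diagram $J$ of type $D_4$ or $E_6$, respectively.

The extended diagram has a rotation of order $p$. It permutes the tips cyclically and acts nontrivially on $J$. It belongs to the Weyl group, because the index of the Weyl group in the automorphism group of the root system ($2$ for $E_6$, $1$ for $E_7$) is prime to $p$. Let $n\in N_G(\mathbb T)$ represent it.

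Let $M=HS$ be the Levi subgroup with simple roots $J$, where $H$ is its derived group and $S$ is its centre. Put $\mathfrak h=\operatorname{Lie}(H)$. Since $G$ is adjoint and the tips have mark $1$, evaluation of the tips identifies
$$S=\{(s_1,\dots,s_p)\in(\mathbb F^\times)^p : s_1\cdots s_p=1\}.$$
The element $n$ permutes these coordinates cyclically. Fix a primitive $p$-th root of unity $\omega$, and put
$$\vartheta=(\omega,\dots,\omega)\in S,\qquad N=C_G(\vartheta).$$

A positive root takes the value $\omega^k$ at $\vartheta$, where $k$ is the sum of its coefficients at the $p-1$ simple tips. Since $0\le k\le p-1$, only the roots of $M$ are trivial on $\vartheta$. Hence $N^\circ=M$. Also $n\in N\setminus M$. By Lemma 2(i), $N/M$ has order $p$ and
$$\beta(\vartheta,y)\ne1\quad\text{for all }y\in N\setminus M. \tag{2}$$

Let $\rho\colon N\to\operatorname{Aut}(\mathfrak h)$ be restriction. Since $\rho(n)$ is outer, the kernel of $\rho$ is $S$. Its image is the preimage of the unique subgroup of order $p$ in $\operatorname{Out}(\mathfrak h)$.

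**Lemma 3.** *Let $y\in N\setminus M$. Then $C_S(y)=\langle\vartheta\rangle$, and $\rho$ maps $C_H(y)$ isomorphically onto the centralizer of $\rho(y)$ in $\operatorname{Int}(\mathfrak h)$.*

*Proof.* The first claim holds because $y$ permutes the coordinates of $S$ cyclically. The group $Z(H)=H\cap S$ has order prime to $p$. So its endomorphism $z\mapsto[y,z]$ is injective, and hence bijective.

Suppose $g\in H$ and $\rho(g)$ commutes with $\rho(y)$. Then $[y,g]\in Z(H)$, and $[y,gz]=[y,g][y,z]$ for $z\in Z(H)$. Thus exactly one element of $gZ(H)$ commutes with $y$. ∎

**Proposition 4.** *Let $R$ be a maximal quasitorus of $\operatorname{Aut}(\mathfrak h)$ in which $R_0=R\cap\operatorname{Int}(\mathfrak h)$ has index $p$. Choose $y\in N$ with $\rho(y)\in R\setminus R_0$, and put*
$$Q=\{q\in\rho^{-1}(R): qy=yq\}.$$
*Then:*

1. *$Q$ is a maximal quasitorus of $\operatorname{Aut}(L)$;*
2. *$\operatorname{rad}Q=Q\cap H$, and this subgroup has index $p^2$;*
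3. *$Q=\langle\vartheta\rangle\times R'$, where $R'$ contains $y$ and $Q\cap H$, and $\rho$ maps $R'$ isomorphically onto $R$.*

*In particular, $U=\mathbb Z_p\times\hat R$ and $T=\mathbb Z_p\times R_0^\perp$.*

*Proof.* Put $Q_0=Q\cap H$. By Lemma 3, $\rho$ maps $Q_0$ isomorphically onto $R_0$, and it maps $Q$ onto $R$ with kernel $\langle\vartheta\rangle$. Hence $|Q:Q_0|=p^2$, and $Q$ is generated by $\vartheta$, $y$ and the abelian group $Q_0$. These commute with each other. Being an abelian extension of a quasitorus by a finite group, $Q$ is a quasitorus.

Lemma 2(iii) gives $Q_0\subset\operatorname{rad}Q$. By (2), $\operatorname{rad}Q$ has index at least $p^2$. This proves assertion 2. For assertion 3, take $R'$ to be the kernel of $\beta(y,\cdot)$ on $Q$, and use (2) again.

Finally, let $Q'\supset Q$ be a quasitorus. It is inner by (2) and Lemma 2(ii). It centralizes $\vartheta$, so it lies in $N$. Maximality of $R$ gives $\rho(Q')=R$. Since $Q'$ centralizes $y$, we get $Q'=Q$. ∎

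**Proof of Theorem 1(c), rows I–III.** Apply Proposition 4 to the three quasitori in (F2) and to the nine outer quasitori in (F1). The twelve groups $\mathbb Z_p\times\hat R$ are exactly those in rows I–III. By (F1), we have obtained all these gradings, and $T\cong\mathbb Z_p^2$ for each. It remains to match $T$ with its description in the table.

*Row I.* The $p$-torsion of $U$ has order $p^2$, so it equals $T$.

*Row II.* Choose $y$ with $\rho(y)=\theta$, the element in (F1) or (F2). Proposition 4 gives $Q=P\times Q_0$, with $P=\langle\vartheta,y\rangle\cong\mathbb Z_p^2$ and $Q_0\subset C_H(y)$. By Lemma 3, $C_H(y)$ is $\mathrm{PGL}_3$ or $\mathrm{PSp}_8$, and $L^P$ is its Lie algebra. So a decomposition of the required kind exists.

Now take any such decomposition, with $P=\langle a,b\rangle$. Lemma 2(i) gives $\beta(P,Q_0)=1$. If $\beta(a,b)$ were $1$, then $b$ would lie in a maximal torus of $C_G(a)^\circ$, and $L^P$ would have full rank. Hence $\beta$ is nondegenerate on $P$, and so $\operatorname{rad}Q\subset Q_0$. Both groups have index $p^2$, so they are equal.

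*Row III.* Proposition 4 gives a decomposition of the required kind, with $\upsilon=\vartheta$. For any such decomposition, Lemma 2(iii) gives $R'\cap H\subset\operatorname{rad}Q$. Both groups have index $4$, so $T=(R'\cap H)^\perp=\mathbb Z_2\times\langle h\rangle$. ∎

## 4. The remaining gradings

**Proof of Theorem 1(b).** If $U$ has no $p$-torsion, then every element of $Q$ is a $p$-th power, so $\beta=1$ on $Q$. This leaves only $\mathbb Z^3\times\mathbb Z_2^3$ on $E_7$.

In that case $\mathfrak h$ has type $E_6$. Let $R$ be the quasitorus of its inner fine grading by $\mathbb Z^2\times\mathbb Z_2^3$, and put $Q=\rho^{-1}(R)\subset M$. The preimage of $M$ in $\tilde G$ is the product of its centre and the connected group $\tilde H$ of type $E_6$. By the $E_6$ case just proved, the preimage of $R$ in $\tilde H$ is abelian. Hence the preimage of $Q$ in $\tilde G$ is abelian.

Thus $Q$ is a quasitorus on which $\beta$ is trivial, and $Q\cong S\times R\cong\mathbb F^\times\times R$. Any quasitorus containing $Q$ centralizes $\vartheta$ and has image $R$ under $\rho$, so it equals $Q$. Therefore $Q$ gives the fine grading with group $\mathbb Z^3\times\mathbb Z_2^3$. ∎

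**Proof of Theorem 1(c), row IV.** The chain $(\delta_1,\dots,\delta_7)=(\alpha_1,\dots,\alpha_6,\alpha_0)$ in the extended diagram of $E_7$ gives a homomorphism $\mathrm{SL}_8\to\tilde G$. A scalar matrix $\zeta I\in\mathrm{SL}_8$ acts on a vector of weight $\mu$ by $\zeta^{e(\mu)}$, where
$$e(\mu)=\sum_{k=1}^7 k\,\langle\mu,\delta_k^\vee\rangle \pmod 8 .$$
We have $e(\delta_k)=0$, $e(\alpha_7)=-4$ and $e(\pi_1)=1-7\equiv2$. So $\zeta I$ acts trivially on $L$ exactly when $\zeta^4=1$, and it then acts on $V(\pi_1)$ by $\zeta^2$. Hence $\mathrm{SL}_8/\mu_4\subset G$, and for $a,b\in\mathrm{SL}_8$ with images $\bar a,\bar b$,
$$[a,b]=\zeta I,\quad\zeta^4=1\quad\Longrightarrow\quad\beta(\bar a,\bar b)=\zeta^2. \tag{3}$$

Let $\sigma$ generate the centre $\mu_8/\mu_4$ of this subgroup. It fixes exactly the root spaces with even $\alpha_7$-coefficient, so $L^\sigma=\mathfrak{sl}_8$. An element of $G$ acting trivially on $\mathfrak{sl}_8$ lies in $\mathbb T$ and is killed by every $\delta_k$, so it lies in $\langle\sigma\rangle$.

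Let $X,Y$ be the $4\times4$ Pauli matrices, so that $X^4=Y^4=I$ and $XY=iYX$ with $i^2=-1$. Let $B$ be either the diagonal torus of $\mathrm{SL}_2$ or the group generated by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The group $\langle X,Y\rangle\otimes B$ lies in $\mathrm{SL}_8$, and its scalar matrices form exactly $\mu_4$. So its image $R$ in $G$ acts faithfully on $\mathfrak{sl}_8$, as one of the two maximal quasitori in (F3).

Put $Q=R\times\langle\sigma\rangle$. Any quasitorus containing $Q$ preserves $L^\sigma$ and acts on it through $R$ with kernel $\langle\sigma\rangle$. Hence $Q$ is maximal. Its character group is $\mathbb Z_4^2\times\mathbb Z\times\mathbb Z_2$ or $\mathbb Z_4^2\times\mathbb Z_2^3$.

By (3), $\beta$ takes the value $-1$ on the images of $X\otimes I$ and $Y\otimes I$, while $\sigma$ and the image of $I\otimes B$ lie in the radical. So $\operatorname{rad}Q$ is generated by $\sigma$ and the images of $X^2\otimes I$, $Y^2\otimes I$ and $I\otimes B$. Its annihilator is the subgroup in row IV. ∎

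This completes the proof of Theorem 1.

## 5. Arbitrary gradings

The consequences for modules drawn in [DEK] follow in the usual way. Every grading on $L$ by an abelian group $A$ is induced from a fine grading by a homomorphism $\nu\colon U\to A$.

**Corollary 5.** *Let $L$ carry such an $A$-grading, and let $W$ be an $L$-module.*

1. *If the $A$-grading is outer, then $W$ admits a compatible grading if and only if $V(\lambda)$ and $V(d\lambda)$ have the same multiplicity in $W$ for all $\lambda$.*
2. *If the fine grading is in Theorem 1(c) and $\nu$ is injective on $T$, then $W$ admits a compatible grading if and only if $p$ divides the multiplicity of every $V(\lambda)$ with $c(\lambda)\neq0$.*
3. *In all other cases $W$ admits a compatible grading.*

*Proof.* By [EK15a, §3, Theorem 8], $W$ admits a compatible grading exactly when the multiplicities of the $V(\lambda)$ are constant on $\hat A$-orbits and divisible by the graded Schur indices. The invariants for $A$ are the pullbacks of those in Theorem 1. A nondegenerate alternating form on $\hat T\cong\mathbb Z_p^2$ is trivial on every proper subgroup. So its pullback is nontrivial exactly when $\hat A\to\hat T$ is onto, that is, when $\nu$ is injective on $T$. ∎

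Finally, we give a direct reason why the Schur indices are so small. The argument uses none of (F1)–(F3). It was suggested by 't Hooft's relation between twists and fractional instanton number on a four-torus [tH], but it is purely algebraic.

**Theorem 6.** *For every quasitorus $Q\subset G$, the index $|Q:\operatorname{rad}Q|$ is $1$ or $p^2$. Hence every graded Schur index, for every grading on $L$, is $1$ or $p$.*

*Proof.* The second assertion follows from the first, from (1), and from the proof of Theorem 1(a), which applies to every outer quasitorus.

Suppose $\beta(x,y)\ne1$ for some $x,y\in Q$. A symplectic space with an isotropic hyperplane has dimension $2$. So it suffices to prove that $\beta(u,v)=1$ whenever $u,v\in Q$ satisfy $\beta(x,u)=\beta(x,v)=1$.

The lifts $\tilde u,\tilde v$ lie in $C=C_{\tilde G}(\tilde x)$, which is reductive and, by (F0), connected. Let $f\colon K\to[C,C]$ be the simply connected cover. Choose $u',v'\in K$ whose images agree with $\tilde u,\tilde v$ modulo the centre of $C$, and put $k=[u',v']$. Then $f(k)=[\tilde u,\tilde v]\in Z$, so $k$ is central in $K$.

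Conjugation by $\tilde y$ preserves $C$ and lifts to $K$. Since $y$ commutes with $u$ and $v$, this lift multiplies $u'$ and $v'$ by central elements. It therefore fixes $k$.

Choose a maximal torus $\tilde{\mathbb T}$ of $C$. It contains $\tilde x$ and is maximal in $\tilde G$. Multiply $\tilde y$ by an element of $C$ to obtain an element $w$ normalizing $\tilde{\mathbb T}$. Then $w$ still fixes $k$, and
$$w\tilde xw^{-1}=z\tilde x\quad\text{with }1\ne z\in Z.$$

Let $\Lambda\supset\Lambda^r$ be the weight and root lattices of $\tilde G$, and let $\Psi$ be the root system of $C$. Since $L$ is simply laced, we may identify roots with coroots. Fix an isomorphism between $\mathbb Q/\mathbb Z$ and the roots of unity in $\mathbb F$. On elements of finite order in the maximal tori, $f$ then becomes the natural $w$-equivariant map
$$\mathbb Q\Psi/\mathbb Z\Psi\longrightarrow\mathbb Q\Lambda/\Lambda^r,$$
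and $Z$ becomes $\Lambda/\Lambda^r$.

Represent $k$ by $\mu\in\mathbb Q\Psi$. Since $f(k)\in Z$, we have $\mu\in\Lambda$. Since $w$ fixes $k$, we have $w^{-1}\mu-\mu\in\mathbb Z\Psi$. Now regard $\mu$ as a character of $\tilde{\mathbb T}$. Every root in $\Psi$ is trivial on $\tilde x$, so
$$\mu(z)=\mu(w\tilde xw^{-1})\,\mu(\tilde x)^{-1}=(w^{-1}\mu-\mu)(\tilde x)=1 .$$
As $z$ generates $Z$, this gives $\mu\in\Lambda^r$. Hence $\beta(u,v)=f(k)=1$. ∎
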